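\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\large\bf Constant scalar curvature metrics on compact Hessian manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every Hessian class on a compact Hessian manifold contains a metric of constant scalar curvature. We also solve Abreu's equation on these manifolds and determine their scalar curvature functions up to diffeomorphism.
\end{abstract}

\section{Introduction}

Hessian manifolds, also called K\"ahler affine manifolds, are the real counterparts of K\"ahler manifolds. The search for their canonical metrics goes back to Cheng--Yau \cite{CY}. The K\"ahler--Einstein problem in this setting was solved by Cheng--Yau and Delano\"e \cite{De}, and later by a parabolic method by Puechmorel--T\^o \cite{PT}. The underlying Monge--Amp\`ere equations are studied further in \cite{CV, HO, GT}. Less is known about Calabi's fourth order problem. Feng--Sz\'ekelyhidi \cite{FS} solved the prescribed scalar curvature equation on flat tori, but to our knowledge the existence of constant scalar curvature metrics in a general Hessian class has remained open. In this paper we show that they always exist.

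Let $M$ be a compact connected $n$-manifold without boundary and $D$ a flat torsion-free connection on $M$. A Riemannian metric $h$ is \emph{Hessian} if it is locally of the form $Dd\phi$. Its \emph{Hessian class} $[h]$ consists of the metrics $h_u=h+Ddu>0$ with $u\in C^\infty(M)$. For a Hessian metric $g$ we set, in affine coordinates,
\begin{equation}
\beta(g)=Dd\log\det(g_{ij}),\qquad S(g)=-\tr_g\beta(g).
\end{equation}
Up to positive numerical factors, $-\beta(g)$ and $S(g)$ are the Ricci and scalar curvatures of the K\"ahler metric $g_{ij}dz^id\bar z^j$ on $TM$. Throughout the paper, the scalar curvature of $g$ means $S(g)$ rather than its Riemannian scalar curvature. We call $(M,D)$ \emph{unimodular} if it has a parallel positive volume density. Our main theorem is as follows.

\begin{theorem}\label{main1}
Let $(M,D,h)$ be a compact Hessian manifold. Then $[h]$ contains a metric of constant scalar curvature, and the set of such metrics is compact in the $C^\infty$ topology. The constant is zero if $(M,D)$ is unimodular and negative otherwise.
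\end{theorem}

The earlier results give existence when $(M,D)$ is unimodular, in which case it is finitely covered by a flat torus \cite{CY}, and when $[h]$ is proportional to the class of $\beta(h)$. In both cases the metric is K\"ahler--Einstein. Theorem \ref{main1} needs no condition on the class. The corresponding statement for compact K\"ahler manifolds is false even when the canonical bundle is ample, by the examples of Ross \cite{R}. We make no claim about uniqueness.

For example, let $N$ be a closed hyperbolic manifold of dimension $n-1$ and let $\Omega\subset\R^n$ be the future cone of a Lorentzian quadratic form $q$, with $q>0$ on $\Omega$. The quotient of $\Omega$ by $\pi_1(N)$ and $x\mapsto 2x$ is an affine manifold $M\cong N\times S^1$. For every closed $1$-form $\xi$ that is $C^1$-close to $-d\log q$, the tensor $D\xi$ is a Hessian metric. Since $M$ has no nonzero parallel $1$-form, different de Rham classes give different Hessian classes. Theorem \ref{main1} therefore gives constant scalar curvature metrics in a $(b_1(N)+1)$-dimensional family of classes, in which only one ray contains K\"ahler--Einstein metrics. They lift to complete constant scalar curvature K\"ahler metrics on the tube domain $\Omega+\sqrt{-1}\,\R^n$.

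The scalar curvature can also be prescribed. This can be done in the affine coordinates or in the Legendre dual coordinates, where the equation becomes that of Abreu \cite{A}.

\begin{theorem}\label{main2}
Let $(M,D,h)$ be a compact Hessian manifold and $A\in C^\infty(M)$. Then there exist $g,\hat g\in[h]$ and constants $c,\hat c$ such that
$$S(g)=A+c,\qquad -\sum_{i,j}\frac{\partial^2\hat g^{ij}}{\partial x^i\partial x^j}=A+\hat c .$$
If $(M,D)$ is not unimodular and $A<0$, then $A$ is the scalar curvature of a metric in a positive multiple of $[h]$.
\end{theorem}

For $M=\R^n/\mathbb{Z}^n$, the solvability of the second equation is the existence theorem of \cite{FS}. If we allow diffeomorphisms, we obtain a complete description in the manner of Kazdan--Warner \cite{KW}.

\begin{theorem}\label{main3}
Let $(M,D,h)$ be a compact Hessian manifold and $A\in C^\infty(M)$. There exist a diffeomorphism $\varphi$ isotopic to the identity and a Hessian metric $g$ on $(M,D)$ with $S(g)=A\circ\varphi$ if and only if one of the following holds.
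\begin{enumerate}
\item $(M,D)$ is unimodular, and $A$ vanishes identically or changes sign.
\item $(M,D)$ is not unimodular, and $A$ is negative somewhere.
\end{enumerate}
One can take $g$ in $[h]$ in the first case and in a positive multiple of $[h]$ in the second.
\end{theorem}

When $(M,D)$ is not unimodular, the Monge--Amp\`ere measure $\det(g_{ij})\,dx$ is not defined on $M$. Thus we have neither the usual K-energy nor the cohomological formula for the average scalar curvature. We treat the constant as an unknown, bound it by the maximum principle, and use degree theory. As in Chen--Cheng \cite{CC}, we write the equation as a second order system, and our lower bound for the volume ratio follows theirs. The test function for the upper bound, and the combination of determinant bounds with the Caffarelli--Guti\'errez estimate and degree theory, are adapted from Trudinger--Wang \cite{TW1, TW2}; see also \cite{Do, FS}. The reason that no stability condition appears is that the potentials of a Hessian class are uniformly Lipschitz and have uniformly compact sections.

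\section{Proof}

We fix $(M,D,h)$, and all constants may depend on it. Subscripts on functions denote derivatives in affine coordinates. We write $C^{k,\gamma}_0(M)$ for the functions in $C^{k,\gamma}(M)$ with mean zero for the volume of $h$, and we set
$$L_uv=\tr_{h_u}Ddv .$$
Besides standard elliptic theory and the Leray--Schauder degree \cite{LS}, we use the following two results.

\begin{theorem}[Shima \cite{S1}]\label{shima}
The developing map of a compact Hessian manifold is a diffeomorphism from the universal cover onto a convex domain in $\R^n$.
\end{theorem}

\begin{theorem}\label{local}
Let $Z\subset\R^n$ be a convex domain with $B_\rho(x)\subset Z\subset B_{1/\rho}(x)$. Let $\phi\in C^2(\overline Z)$ be convex and equal to an affine function on $\partial Z$, with $\Lambda^{-1}\le\det(\phi_{ij})\le\Lambda$.
\begin{enumerate}
\item There exist $\gamma\in(0,1)$ and $C$, depending only on $n,\rho,\Lambda$, such that if $\phi$ and $v$ are smooth, then
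$$\|v\|_{C^\gamma(B_{\rho/2}(x))}\le C\Big(\sup_Z|v|+\sup_Z|\phi^{ij}v_{ij}|\Big).$$
\item For every $\gamma\in(0,1)$, the norms $\|\phi_{ij}\|_{C^\gamma(B_{\rho/2}(x))}$ are bounded in terms of $n,\rho,\Lambda,\gamma$ and $\|\det(\phi_{ij})\|_{C^\gamma(Z)}$.
\end{enumerate}
\end{theorem}

The first estimate is due to Caffarelli--Guti\'errez \cite{CG}; see \cite{L} for the form with a right hand side. The second is due to Caffarelli \cite{C}.

We begin with a known bound for the potentials (see \cite{HO, GT}) and recall its short proof.

\begin{lemma}\label{lip}
There exists $C_0\ge1$ such that $\osc u\le C_0$ and $|du|_h\le C_0$ for every $u\in C^2(M)$ with $h_u>0$.
\end{lemma}

\begin{proof}
Choose $r>0$ such that every $D$-geodesic $\sigma$ with $|\sigma'(0)|_h\le r$ is defined on $[-1,1]$ and has speed at most $1$ there. Then $(u\circ\sigma)''\ge-1$. If we normalize $\sup u=0$, this gives
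$$u(\sigma(1))\ge 2u(\sigma(0))-u(\sigma(-1))-1\ge 2u(\sigma(0))-1.$$
Every point is reached from a maximum point of $u$ by a bounded number of such geodesics, so $u\ge-C$. The gradient bound follows from $du(\sigma'(0))\le u(\sigma(1))-u(\sigma(0))+\frac12$.
\end{proof}

By Theorem \ref{shima}, $M=\Omega/\Gamma$, where $\Omega\subset\R^n$ is convex and $\Gamma$ acts by affine maps. We identify functions on $M$ with their lifts. The lift of $h$ is the Hessian of a function $\psi$ on $\Omega$, and each element of $\Gamma$ changes $\psi$ by an affine function. Hence $\nabla\psi$ is a diffeomorphism onto a domain $\Omega^*$, equivariant for an affine action of $\Gamma$ on $\Omega^*$ whose linear part is the inverse transpose of the original one. It is the developing map of the dual affine structure $D^*$ on $M$. The metric $h$ is Hessian for $D^*$, its potential is the Legendre transform $\psi^*$, and $(D^*)^*=D$. In particular, $\Omega^*$ is convex by Theorem \ref{shima}.

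For a convex function $\phi$, set
$$\delta_\phi(y,x)=\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x).$$
The definition of the Legendre transform gives
\begin{equation}\label{dual}
\delta_\psi(x,y)=\delta_{\psi^*}(\nabla\psi(y),\nabla\psi(x)).
\end{equation}
The next lemma allows us to apply Theorem \ref{local} uniformly over a Hessian class. For Legendre duality in this setting, compare \cite{HO}.

\begin{lemma}\label{sections}
For every compact $K\subset\Omega$ there exist a compact $K'\subset\Omega$ and $\rho>0$ with the following properties. If $u\in C^2(M)$, $h_u>0$ and $\phi=\psi+u$, then
$$\nabla\phi(\Omega)=\Omega^*,\qquad\nabla\phi(K)\subset\nabla\psi(K').$$
Moreover, for $x\in K$ the section $Z_x=\{\delta_\phi(\cdot,x)<1\}$ satisfies
$$B_\rho(x)\subset Z_x\subset K'\subset B_{1/\rho}(x).$$
\end{lemma}

\begin{proof}
We first show that for a fixed $\phi$ and any $R>0$,
\begin{equation}\label{proper}
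\bigcup_{x\in K}\{\delta_\phi(\cdot,x)\le R\}\ \text{ is relatively compact in }\Omega.
\end{equation}
Since $\Gamma$ acts cocompactly by affine isometries of $h_u$, there exists $r>0$ such that $y+v\in\Omega$ whenever $y\in\Omega$ and $\phi_{ij}(y)v^iv^j\le r^2$. Let $x+tv$, $0\le t<T$, be a maximal ray in $\Omega$, and put $\ell(t)=\delta_\phi(x+tv,x)$. If $T=\infty$, then $\ell\to\infty$ by strict convexity. If $T<\infty$, then $(T-t)^2\ell''(t)>r^2$, and two integrations show again that $\ell\to\infty$.

Thus the convex set $\{\delta_\phi(\cdot,x)\le R+1\}$ contains no maximal ray from its interior point $x$. It is therefore a compact subset of $\Omega$. For $x'$ near $x$ we have $\delta_\phi(\cdot,x')>R$ on its boundary, so it contains the connected set $\{\delta_\phi(\cdot,x')\le R\}$. This proves (\ref{proper}). The same argument applies to $\psi^*$ on $\Omega^*$.

If $p\in\Omega^*$, then $\psi(z)-p\cdot z$ has compact sublevel sets by (\ref{proper}). Since $u$ is bounded, so does $\phi(z)-p\cdot z$. This function attains its minimum, and hence $p\in\nabla\phi(\Omega)$. Exchanging $\phi$ and $\psi$ gives $\nabla\phi(\Omega)=\Omega^*$.

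Now let $x\in K$ and write $\nabla\phi(x)=\nabla\psi(y)$. The functions $\delta_\phi(\cdot,x)$ and $\delta_\psi(\cdot,y)$ both have minimum zero, and they differ by $u$ plus a constant. By Lemma \ref{lip},
$$|\delta_\phi(\cdot,x)-\delta_\psi(\cdot,y)|\le C_0.$$
In particular $\delta_\psi(x,y)\le C_0$. By (\ref{dual}) and by (\ref{proper}) for $\psi^*$, the point $y$ lies in a compact subset of $\Omega$ independent of $u$ and $x$. We also have $Z_x\subset\{\delta_\psi(\cdot,y)\le1+C_0\}$, so (\ref{proper}) for $\psi$ provides $K'$. Finally, $\nabla\phi$ is uniformly bounded near $K$ by Lemma \ref{lip}, so $Z_x$ contains a ball of uniform radius about $x$.
\end{proof}

From now on $K$ is a compact set that projects onto $M$. We will also need a linear fact. If $g$ is a Riemannian metric and $\theta$ a positive function, both of class $C^\gamma$, then
\begin{equation}\label{linear}
C_0^{2,\gamma}(M)\times\R\longrightarrow C^\gamma(M),\qquad (v,c)\longmapsto\tr_gDdv+c\theta
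\end{equation}
is an isomorphism. Indeed, it is Fredholm of index zero. If $(v,c)$ lies in the kernel, evaluation at the extrema of $v$ gives $c=0$, and then $v=0$ by the strong maximum principle. By the Schauder estimates and the Arzel\`a--Ascoli theorem, the norm of the inverse is bounded in terms of the $C^\gamma$ norms of $g,g^{-1},\theta,\theta^{-1}$.

The following lemma is the H\"older version of the theorem of Cheng--Yau \cite{CY} and Delano\"e \cite{De}; see also \cite{CV}.

\begin{lemma}\label{MA}
For $\gamma\in(0,1)$ and $k\in C^\gamma(M)$, there is a unique $(u,b)\in C_0^{2,\gamma}(M)\times\R$ such that
$$h_u>0,\qquad\det h_u=e^{k+b}\det h.$$
It depends continuously on $k$. Moreover $\|u\|_{C^{2,\gamma}}\le C$ and $h_u\ge C^{-1}h$, where $C$ depends only on $\gamma$ and an upper bound for $\|k\|_{C^\gamma}$.
\end{lemma}

\begin{proof}
Evaluation at the extrema of $u$ gives $|b|\le\sup|k|$. The $C^{2,\gamma}$ bound follows from Lemma \ref{lip} and Theorem \ref{local}(2), applied to $\psi+u$ on the sections in Lemma \ref{sections}. Together with the equation, it gives the lower bound for $h_u$.

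The linearization is an isomorphism by (\ref{linear}). So the continuity method along $tk$, $0\le t\le 1$, gives existence. For two solutions, evaluation at the extrema of $u_1-u_2$ gives $b_1=b_2$, and then $u_1=u_2$ by the strong maximum principle. Continuity in $k$ follows from the implicit function theorem.
\end{proof}

For $t\in[0,1]$ and functions $a,\theta$ on $M$, we consider the system
\begin{equation}\label{system}
\det h_u=e^f\det h,\qquad L_uf=-t\big(\tr_{h_u}\beta(h)+a\big)-c\theta,
\end{equation}
where $u$ has mean zero, $h_u>0$ and $c\in\R$. Since $\beta(h_u)=\beta(h)+Ddf$, the system at $t=1$ says that $S(h_u)=a+c\theta$. The following is the main estimate.

\begin{lemma}\label{apriori}
Suppose that $|a|\le\Lambda$ and $\Lambda^{-1}\le\theta\le\Lambda$. There exist $\gamma\in(0,1)$ and $C$, depending only on $\Lambda$, such that every smooth solution of (\ref{system}) satisfies
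$$|c|+\|f\|_{C^\gamma}+\|u\|_{C^{2,\gamma}}\le C,\qquad h_u\ge C^{-1}h.$$
\end{lemma}

\begin{proof}
Write $g=h_u$, $L=L_u$, $P=\tr_gh$ and $Q=\tr_hg$. Then $Lu=n-P$, and the arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
P\ge ne^{-f/n},\qquad Q\ge ne^{f/n}.
\end{equation}
Fix $B\ge1$ with $-(B-1)h\le\beta(h)\le(B-1)h$.

We first bound $c$ and $\inf f$. By (\ref{system}),
\begin{align*}
L(f-Bu)&\ge P-\Lambda-nB-c\theta,\\
L(f+Bu)&\le-P+\Lambda+nB-c\theta.
\end{align*}
At a maximum point of $f-Bu$, the first inequality gives $c\theta\ge-\Lambda-nB$, so $c\ge-C$. At a minimum point of $f+Bu$, the second gives
$$P+c\theta\le\Lambda+nB.$$
Hence $c\le C$, and $P\le C$ at this point. By (\ref{amgm}) we have $f\ge-C$ there. Since $\osc u\le C_0$, it follows that $f\ge-C$ on $M$.

Next we bound $\sup f$. We compute in a fixed finite affine atlas in which $h$, its inverse and their derivatives are bounded. Put
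$$H(x,p)=\tfrac12h^{kl}(x)p_kp_l,\qquad w=H(x,du),\qquad V^k=h^{kl}u_l.$$
By Lemma \ref{lip}, $w$ is bounded and $|V|_h\le C_0$. Differentiation gives
\begin{align*}
w_i&=H_{x^i}+V^ku_{ki},\\
w_{ij}&=H_{x^ix^j}+H_{x^ip_k}u_{kj}+H_{x^jp_k}u_{ki}+h^{kl}u_{ki}u_{lj}+V^ku_{kij}.
\end{align*}
Since $u_{ij}=g_{ij}-h_{ij}$, we have
$$g^{ij}u_{kj}=O(1+P),\qquad g^{ij}h^{kl}u_{ki}u_{lj}=Q-2n+P,$$
and
$$g^{ij}u_{kij}=\partial_k\log\det g-g^{ij}\partial_kh_{ij}=f_k+O(1+P).$$
Therefore
\begin{equation}\label{w}
Lw\ge Q+V(f)-C(1+P),\qquad V(w)=g(V,V)+O(1)\le C_0^2Q+C.
\end{equation}
Let $\varepsilon=1/(2C_0^2)$ and $G=f+\varepsilon w-B'u$, where $B'>0$ is to be chosen. At a maximum point of $G$, the identity $V(G)=0$ and the inequality $V(u)=|du|_h^2\ge0$ give
$$V(f)=-\varepsilon V(w)+B'V(u)\ge-\tfrac12Q-C.$$
We also have $Lf\ge-C(1+P)$, because $c$ is bounded. So at this point
$$0\ge LG\ge\tfrac{\varepsilon}{2}Q-C_1(1+P)+B'P-nB',$$
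with $C_1$ independent of $B'$. Taking $B'=C_1$, we obtain $Q\le C$ at this point, and hence $f\le C$ there by (\ref{amgm}). Since $G-f$ is bounded, $f\le C$ on $M$.

Finally, on $\Omega$ let $\phi=\psi+u$ and $v=f+t\log\det(\psi_{ij})$. Then
$$\det(\phi_{ij})=e^f\det(\psi_{ij}),\qquad\phi^{ij}v_{ij}=-ta-c\theta.$$
On $K'$ the determinant is bounded between positive constants, and both $v$ and $\phi^{ij}v_{ij}$ are bounded. Theorem \ref{local}(1), applied on $Z_x$ for each $x\in K$, bounds $\|f\|_{C^\gamma(M)}$ for some uniform $\gamma$. The remaining estimates follow from Lemma \ref{MA}.
\end{proof}

A solution of (\ref{system}) with $u,f\in C^{2,\gamma}$ is smooth whenever $a$ and $\theta$ are smooth functions of $(x,du)$. Indeed, the first equation gives $u\in C^{4,\gamma}$, the second then gives $f\in C^{4,\gamma}$, and so on. The same iteration turns Lemma \ref{apriori} into bounds for all derivatives. We can now solve an equation that covers all three theorems.

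\begin{proposition}\label{general}
Let $\Psi$ and $\Theta>0$ be smooth functions on $T^*M$. Then there exist $h_u\in[h]$ and $c\in\R$ with
\begin{equation}\label{eq}
S(h_u)=\Psi(du)+c\,\Theta(du).
\end{equation}
If $\Psi=\Psi_s$ depends smoothly on $s\in[0,1]$, there is a connected set of smooth solutions $(s,u,c)$ in $[0,1]\times C^2(M)\times\R$ which meets both $s=0$ and $s=1$.
\end{proposition}

\begin{proof}
Let $\mathcal B=C^{1/2}(M)$. Given $k\in\mathcal B$, let $(u,b)$ be as in Lemma \ref{MA}. By (\ref{linear}), there is a unique $(v,c)\in C_0^{2,1/2}(M)\times\R$ with
$$L_uv+c\,\Theta(du)=-\tr_{h_u}\beta(h)-\Psi_s(du).$$
Define $T(k,s)=v$. The triple $(u,v,c)$ depends continuously on $(k,s)$, and $v$ is bounded in $C^{2,1/2}$ when $k$ is bounded in $\mathcal B$. Thus $T:\mathcal B\times[0,1]\to\mathcal B$ is continuous and compact.

Suppose that $k=tT(k,s)$ with $t\in[0,1]$. Then $u$, $f=k+b$ and the constant $tc$ solve (\ref{system}) with $a=\Psi_s(du)$ and $\theta=\Theta(du)$. In particular, they are smooth. By Lemma \ref{lip}, the hypotheses of Lemma \ref{apriori} hold with a uniform $\Lambda$. That lemma and the Schauder estimate for the second equation bound $f$ in $C^2$. Since $k$ has mean zero, $\|k\|_{\mathcal B}<R$ for some $R$ independent of $s$ and $t$.

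It follows that $I-T(\cdot,s)$ has degree one on the ball of radius $R$ for every $s$. By the Leray--Schauder continuation theorem \cite{LS}, the set $\{(k,s):k=T(k,s)\}$ has a connected subset meeting both $s=0$ and $s=1$. Its points give smooth solutions of (\ref{system}) at $t=1$, that is, of (\ref{eq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Existence is Proposition \ref{general} with $\Psi=0$ and $\Theta=1$. Compactness follows from Lemma \ref{apriori} and the higher order estimates.

The sign comes from two standard integral identities (see \cite{S2}). Let $g$ be any Hessian metric and write locally $F=\log\det(g_{ij})$. The form $dF$ is globally defined. The cofactor matrix $e^Fg^{ij}$ of a Hessian is divergence free, so the Riemannian divergence of the vector field $g^{ij}F_j\partial_i$ is $-S(g)-\frac12|dF|_g^2$. Hence
\begin{equation}\label{int1}
\int_MS(g)\,dV_g=-\frac12\int_M|dF|_g^2\,dV_g .
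\end{equation}
If $(M,D)$ is not unimodular, then $dV_g$ is not parallel, so $dF\not\equiv0$ and the right side is negative.

If $\mu$ is a parallel volume density, we use affine charts in which $\mu=|dx|$. Then $F$ is a function on $M$, and
\begin{equation}\label{int2}
\int_MS(g)e^F\mu=-\int_M\partial_i(e^Fg^{ij}F_j)\,\mu=0.
\end{equation}
These identities determine the sign of the constant in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first equation is (\ref{eq}) with $\Psi=A$ and $\Theta=1$. For the last assertion, take $\Psi=0$ and $\Theta=-A$. We get $S(g)=-cA$, and $c<0$ by (\ref{int1}). Since $S(\lambda g)=\lambda^{-1}S(g)$, the metric $|c|g$ has scalar curvature $A$.

Because $(D^*)^*=D$ and $D$ is arbitrary, it suffices to solve Abreu's equation on $(M,D^*)$. On the open set of $(x,\xi)\in T^*\Omega$ with $\nabla\psi(x)+\xi\in\Omega^*$, define
$$\tau(x,\xi)=(\nabla\psi)^{-1}\big(\nabla\psi(x)+\xi\big).$$
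This map is $\Gamma$-equivariant, so it descends to a smooth map $\tau:W\to M$ on an open set $W\subset T^*M$. By Lemma \ref{sections}, one compact subset of $W$ contains the graphs of $du$ for all $h_u\in[h]$. Choose $\Psi\in C^\infty(T^*M)$ equal to $A\circ\tau$ on this subset. Proposition \ref{general} gives a solution of
$$S(h_u)=A\circ\tau\circ du+\hat c.$$

Let $\phi=\psi+u$. By Lemma \ref{sections}, $\nabla\phi:\Omega\to\Omega^*$ is a diffeomorphism. It is equivariant for the same action as $\nabla\psi$. If $p=\nabla\phi(x)=\nabla\psi(y)$, then $y=\tau(x,du(x))$ and
$$\phi^*(p)-\psi^*(p)=-u(x)-\delta_\psi(x,y).$$
The right side is $\Gamma$-invariant. So the Hessian of $\phi^*$ descends to a metric $\hat g$ in the class of $h$ on $(M,D^*)$.

We have $\hat g^{ij}(p)=\phi_{ij}(x)$ and $\partial/\partial p_j=\phi^{jk}\partial_k$. With $F=\log\det(\phi_{ij})$, this gives
$$\sum_j\frac{\partial\hat g^{ij}}{\partial p_j}=\phi^{jk}\phi_{ijk}=F_i,\qquad
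-\sum_{i,j}\frac{\partial^2\hat g^{ij}}{\partial p_i\partial p_j}=-\phi^{ik}F_{ik}=A(y)+\hat c.$$
Since $y$ is the point with $D^*$-affine coordinates $p$, this is the required equation.
\end{proof}

For Theorem \ref{main3} we use the idea of Kazdan--Warner \cite{KW} of making a function almost constant by a diffeomorphism. It applies here because Lemma \ref{apriori} involves no derivatives of $a$.

\begin{proof}[Proof of Theorem \ref{main3}]
Necessity follows from (\ref{int1}) and (\ref{int2}).

For sufficiency, let $\Sigma\subset\R$ be the set of scalar curvatures of the constant scalar curvature metrics in $[h]$. By Theorem \ref{main1}, $\Sigma=\{0\}$ in the unimodular case, and otherwise $\Sigma$ is a compact subset of $(-\infty,0)$. Suppose that $a_j\in C^\infty(M)$ are uniformly bounded and converge almost everywhere to a constant $a_\infty$, and that $S(h_{u_j})=a_j+c_j$. We claim that
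\begin{equation}\label{limit}
\operatorname{dist}(a_\infty+c_j,\Sigma)\longrightarrow0.
\end{equation}
Indeed, by Lemma \ref{apriori} and the linear $L^p$ estimates, the corresponding solutions $(u_j,f_j,c_j)$ of (\ref{system}) are bounded in $C^{2,\gamma}\times W^{2,p}\times\R$ for a fixed $p>n$. Every subsequence therefore has a further subsequence along which $u_j\to u$ in $C^2$, $f_j\to f$ uniformly and weakly in $W^{2,p}$, and $c_j\to c$. The limit satisfies $u\in C^{2,\gamma}$, $h_u>0$ and
$$\det h_u=e^f\det h,\qquad L_uf=-\tr_{h_u}\beta(h)-a_\infty-c\quad\text{almost everywhere}.$$
Hence $f\in C^{2,\gamma}$, so $u$ is smooth and $a_\infty+c\in\Sigma$. This proves (\ref{limit}).

For $z\in M$, choose a Morse function whose only local minimum is $z$, and let $\varphi^z_r$, $r\ge0$, be its downward gradient flow. Then $\varphi^z_r(x)\to z$ for almost every $x$. Thus $A\circ\varphi^z_r\to A(z)$ boundedly and almost everywhere as $r\to\infty$.

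In case 1, if $A\equiv0$ we apply Theorem \ref{main1}. Otherwise choose $z_\pm$ with $\pm A(z_\pm)>0$. By (\ref{limit}), for large $r$ every solution in $[h]$ of $S(g)=A\circ\varphi_r^{z_\pm}+c$ has $\pm c<0$. Fix such an $r$ and join $\varphi_r^{z_+}$ to $\varphi_r^{z_-}$ by a smooth isotopy $\varphi_s$. Apply Proposition \ref{general} with $\Psi_s=A\circ\varphi_s$ and $\Theta=1$. On the resulting connected set of solutions, $c$ takes both signs. It therefore vanishes at some point, where $S(g)=A\circ\varphi_s$.

In case 2, choose $z$ with $A(z)<0$ and $\lambda>0$ with $\lambda A(z)<\min\Sigma$. Let $\varphi=\varphi^z_r$ with $r$ large. By (\ref{limit}), every solution in $[h]$ of $S(g)=\lambda A\circ\varphi+c$ has $c>0$. Apply Proposition \ref{general} with $\Psi_s=s\lambda A\circ\varphi$ and $\Theta=1$. Every solution at $s=0$ has $c<0$, so there is a solution with $c=0$ at some $s>0$. The metric $s\lambda g$ then has scalar curvature $A\circ\varphi$.
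\end{proof}

\end{document}
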